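# A short proof of the Dixmier trace formula for the density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azamov, McDonald, Sukochev and Zanin proved that the density of states of a Schrödinger operator with bounded potential is given by a Dixmier trace. We give a short proof of the full theorem, using only the Gaussian bound on the heat kernel and the elementary inequalities for singular values. A single estimate gives both membership of the weak trace class and the value of the trace. The proof also evaluates the Dixmier trace when the density of states does not exist. As by-products, we disprove the converse conjectured by those authors and, for Schrödinger operators on manifolds of bounded geometry, remove the volume growth condition of Hekkelman and McDonald.

## 1. Introduction

Let $H=-\Delta+V$ on $L_2(\mathbb R^d)$, where $V$ is bounded, real and measurable. We identify functions with their multiplication operators, and put
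$$
w(x)=(1+|x|^2)^{-d/2},\qquad B_R=\{|x|<R\},\qquad b=|B_1|=\frac{|S^{d-1}|}{d}.
$$
Define positive Borel measures on $\mathbb R$ by
$$
\nu_R(I)=\frac1{|B_R|}\operatorname{Tr}\big(1_{B_R}1_I(H)1_{B_R}\big).
$$
A Borel measure $\nu_H$ is the *density of states* of $H$ if $\nu_R(I)\to\nu_H(I)$ as $R\to\infty$ for every bounded interval $I$.

For a bounded operator $T$ and $n\ge0$, let $\mu_n(T)=\inf\{\|T-F\|:\operatorname{rank}F\le n\}$. The weak trace class $\mathcal L_{1,\infty}$ consists of the operators with $\mu_n(T)=O(1/n)$. The Dixmier trace associated with an extended limit $\omega$ is the linear functional on $\mathcal L_{1,\infty}$ given on positive operators by
$$
\operatorname{Tr}_\omega(T)=\lim_{N\to\omega}\frac1{\log N}\sum_{n<N}\mu_n(T).
$$
Here $\lim_{N\to\omega}a_N$ means $\omega(\{a_N\})$. The usual normalisation $\sum_{n\le N}\mu_n(T)/\log(2+N)$ differs from ours by a null sequence. We use no invariance property of $\omega$.

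The following is [AMSZ, Theorem 1.1], where it is stated for $d\geq 2$.

**Theorem 1.** *Let $d\ge1$ and $g\in C_c(\mathbb R)$. Then $g(H)w\in\mathcal L_{1,\infty}$. If $H$ has a density of states $\nu_H$, then for every Dixmier trace*
$$
\operatorname{Tr}_\omega\big(g(H)w\big)=b\int_{\mathbb R}g\,d\nu_H .
$$

### Previous proofs

The original proof [AMSZ] obtains membership of $\mathcal L_{1,\infty}$ from Cwikel estimates and an induction with commutators. It then identifies the Dixmier trace with the residue of a zeta function. That step uses double operator integrals, the Potapov–Sukochev theorem on operator Lipschitz functions, and an integral formula for $B^rA^r-(A^{1/2}BA^{1/2})^r$. An Abelian theorem and uniqueness for the Laplace transform finish the argument.

The simplest later approach known to me is that of Hekkelman and McDonald [HM]; see also [H]. For a lower bounded self-adjoint $P$ and a bounded $W\geq0$, they prove
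$$
\operatorname{Tr}_\omega(e^{-tP}W)=\lim_{\varepsilon\to0}\varepsilon\operatorname{Tr}\big(e^{-tP}1_{[\varepsilon,\infty)}(W)\big)
$$
whenever the limit exists, provided $e^{-tP}W\in\mathcal L_{1,\infty}$ and $e^{-tP}[P,W]$ is trace class for all $t>0$. Their proof uses a zeta-residue theorem [LMSZ, Theorem 1.3.20], the Araki–Lieb–Thirring inequality and Duhamel's formula. The two hypotheses must then be verified by separate estimates.

The discrete analogue [AHMSZ] is proved with the modulated operators of [KLPS]. That argument uses the compactness of the weight, which fails on $L_2(\mathbb R^d)$.

### What is new

Our main contribution is the proof in Section 3. It uses no commutator estimate, Cwikel estimate, operator integral, zeta function, Tauberian theorem or Laplace transform. About Dixmier traces it uses only the definition above.

We replace $w$ by $(w-1/N)_+$. This changes the operator by $O(1/N)$ in norm, and so changes a sum of $N$ eigenvalues of its real or imaginary part by $O(1)$. The truncated operator is a product of four Hilbert–Schmidt operators, which shows that its remaining singular values also sum to $O(1)$. The Dixmier trace can therefore be read off from the ordinary traces of the truncations.

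This yields a stronger statement, with no assumption on the density of states. For a Borel function $g$ put
$$
\|g\|_*=\sup_{\lambda\ge-\|V\|_\infty}e^{4\lambda}|g(\lambda)|.
$$

**Theorem 2.** *Let $d\geq1$ and $\|g\|_*<\infty$. Then $g(H)1_{B_R}$ is trace class for every $R$, the operator $g(H)w$ belongs to $\mathcal L_{1,\infty}$, and for every Dixmier trace*
$$
\operatorname{Tr}_\omega\big(g(H)w\big)=\lim_{N\to\omega}\frac1{\log N}\int_{1/N}^1\operatorname{Tr}\big(g(H)1_{\{w>t\}}\big)\,dt. \tag{1}
$$

Section 4 contains the two by-products mentioned in the abstract. Neither is needed for Theorems 1 and 2.

Factoring a weighted heat semigroup into Hilbert–Schmidt operators is a classical device; see [S1, §B.9]. Lemma 3 below is an elementary relative of the formulas for singular traces in terms of truncations in [KLPS] and [P]. We use no result from those two papers.

## 2. Standard facts

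We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. We use $\mu_0(X)=\|X\|$, $\mu_n(X^*)=\mu_n(X)$, and the inequalities
$$
\mu_{m+n}(X+Y)\le\mu_m(X)+\mu_n(Y),\qquad
\mu_{m+n}(XY)\le\mu_m(X)\mu_n(Y),\qquad
\mu_n(X)\le\frac{\|X\|_2}{\sqrt{n+1}} \tag{2}
$$
(see [S2, Chapters 1–2]). For compact self-adjoint $X,Y$ with positive and negative parts $X_\pm,Y_\pm$, the min–max principle gives Weyl's inequality
$$
|\mu_n(X_\pm)-\mu_n(Y_\pm)|\le\|X-Y\|. \tag{3}
$$

The only fact we need about $H$ is that $e^{-H}$ has an integral kernel $K$ satisfying
$$
0\le K(x,y)\le e^{\|V\|_\infty}p(x,y),\qquad p(x,y)=(4\pi)^{-d/2}e^{-|x-y|^2/4}. \tag{4}
$$
This is immediate from the Feynman–Kac formula. Alternatively, the Trotter products $(e^{\Delta/m}e^{-V/m})^m$ converge strongly to $e^{-H}$ and have kernels $q_mp$ with $0\le q_m\le e^{\|V\|_\infty}$. Let $q$ be a weak-$*$ limit point of $(q_m)$ in $L_\infty$. Then $K=qp$, because $p(x,y)f(y)\overline{h(x)}$ is integrable for all $f,h\in L_2$.

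## 3. The proof

Constants $C$ may change from line to line, but never depend on $n$, $N$ or $R$.

**Lemma 3.** *Let $T$ and $T_N$, $N\ge1$, be bounded operators such that*
$$
\|T-T_N\|\le\frac CN,\qquad \mu_n(T_N)\le\frac{CN}{(n+1)^2}\quad(n\ge0). \tag{5}
$$
*Then $T\in\mathcal L_{1,\infty}$ and*
$$
\operatorname{Tr}_\omega(T)=\lim_{N\to\omega}\frac{\operatorname{Tr}T_N}{\log N}.
$$

*Proof.* We have $\mu_N(T)\le\|T-T_N\|+\mu_N(T_N)\le 2C/N$, so $T\in\mathcal L_{1,\infty}$.

By (2), both $\mu_{2n}(\operatorname{Re}X)$ and $\mu_{2n}(\operatorname{Im}X)$ are at most $\mu_n(X)$. Thus (5) passes to real and imaginary parts, with a larger constant, and we may assume that $T$ and $T_N$ are self-adjoint. By (3) and (5),
$$
\Big|\sum_{n<N}\mu_n(T_\pm)-\operatorname{Tr}\big((T_N)_\pm\big)\Big|
\le N\|T-T_N\|+\sum_{n\ge N}\mu_n(T_N)\le 2C.
$$
Divide by $\log N$, apply $\omega$, and subtract the two resulting identities. ∎

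*Proof of Theorem 2.* Put
$$
w_N=(w-1/N)_+,\qquad T=g(H)w,\qquad T_N=g(H)w_N .
$$
The first condition in (5) holds because $0\le w-w_N\le1/N$. Steps 1 and 2 verify the second.

**Step 1: a majorant for $w_N$.** Fix $N$ and let
$$
\rho=\min\big(w^{1/4},\,N^{3/4}w\big).
$$
Where $w\ge1/N$ we have $\rho^4=w$. Hence $w_N\le\rho^4$ everywhere. The function $\log w$ is $d$-Lipschitz, and therefore so is $\log\rho$. Using this, the bound $w\le|x|^{-d}$ and the substitution $s=|x|^d$, we get
$$
\frac{\rho(y)}{\rho(x)}\le e^{d|x-y|},\qquad
\int\rho^2\,dx\le b\int_0^\infty\min\big(s^{-1/2},N^{3/2}s^{-2}\big)\,ds=3b\sqrt N. \tag{6}
$$

**Step 2: four Hilbert–Schmidt factors.** For $j=1,2,3,4$, let $K_j$ be the operator with kernel
$$
K_j(x,y)=K(x,y)\Big(\frac{\rho(y)}{\rho(x)}\Big)^{j-1}\rho(y).
$$
By (4) and (6),
$$
\|K_j\|_2^2\le C\iint e^{-|x-y|^2/2+6d|x-y|}\rho(y)^2\,dx\,dy\le C\sqrt N .
$$
Comparing kernels gives $e^{-H}\rho^j=\rho^{j-1}K_j$, an identity between bounded operators. Applying it four times, we obtain
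$$
e^{-4H}\rho^4=e^{-3H}\rho^3K_4=\dots=K_1K_2K_3K_4 .
$$
So by (2), with $m=\lfloor n/4\rfloor$,
$$
\mu_n\big(e^{-4H}\rho^4\big)\le\prod_{j=1}^4\mu_m(K_j)\le\prod_{j=1}^4\frac{\|K_j\|_2}{\sqrt{m+1}}\le\frac{CN}{(n+1)^2}. \tag{7}
$$

By the spectral theorem, $g(H)=Ge^{-4H}$ with $\|G\|\le\|g\|_*$. Hence
$$
T_N=G\cdot e^{-4H}\rho^4\cdot (w_N/\rho^4),
$$
and the last factor has norm at most $1$. Thus (7) gives the second condition in (5). By Lemma 3, $g(H)w\in\mathcal L_{1,\infty}$ and
$$
\operatorname{Tr}_\omega\big(g(H)w\big)=\lim_{N\to\omega}\frac{\operatorname{Tr}\big(g(H)w_N\big)}{\log N}. \tag{8}
$$

**Step 3: Fubini.** Let $E=\{w>1/N\}$. Since $1_E\le N\rho^4$, (7) also shows that $g(H)1_E$ is trace class. Every ball lies in such a set $E$, so each $g(H)1_{B_R}$ is trace class.

Take a Schmidt expansion $g(H)1_E=\sum_n\sigma_n\langle\,\cdot\,,u_n\rangle v_n$ and put $k=\sum_n\sigma_nv_n\overline{u_n}\in L_1$. Then $\operatorname{Tr}(g(H)f)=\int fk\,dx$ for every bounded $f$ vanishing outside $E$. Since $w_N=\int_{1/N}^11_{\{w>t\}}\,dt$, Fubini's theorem turns (8) into (1). ∎

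*Proof of Theorem 1.* Every $g\in C_c(\mathbb R)$ has $\|g\|_*<\infty$, so it remains only to evaluate (1).

The measure $|B_R|\nu_R$ is the sum of the spectral measures of $H$ over an orthonormal basis of $L_2(B_R)$. Hence
$$
\operatorname{Tr}\big(g(H)1_{B_R}\big)=|B_R|\int g\,d\nu_R ,
$$
and, by (4),
$$
\int e^{-4\lambda}\,d\nu_R(\lambda)=\frac{\|e^{-2H}1_{B_R}\|_2^2}{|B_R|}\le\|e^{-H}\|^2\,\frac{\|e^{-H}1_{B_R}\|_2^2}{|B_R|}\le C. \tag{9}
$$
Suppose that $\nu_H$ exists. By (9), the masses $\nu_R(I)$ of each bounded interval are bounded uniformly in $R$. Approximating $g$ uniformly by step functions supported in a fixed bounded interval, we get $\int g\,d\nu_R\to\int g\,d\nu_H$.

For $0<t<1$, the set $\{w>t\}$ is the ball of radius $R(t)=(t^{-2/d}-1)^{1/2}$. Therefore
$$
t\operatorname{Tr}\big(g(H)1_{\{w>t\}}\big)=b\,(1-t^{2/d})^{d/2}\int g\,d\nu_{R(t)}. \tag{10}
$$
This is a bounded function of $t$, and it tends to $b\int g\,d\nu_H$ as $t\to0$. Its average against the probability measure $dt/(t\log N)$ on $[1/N,1]$ has the same limit as $N\to\infty$. That average is the sequence in (1). ∎

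## 4. Two by-products

### 4.1. The converse is false

An operator in $\mathcal L_{1,\infty}$ is *Dixmier measurable* if all Dixmier traces agree on it. It is conjectured in [AMSZ, §1] that the density of states exists whenever $g(H)w$ is Dixmier measurable for all $g\in C_c(\mathbb R)$.

In [AHMSZ, §1] the analogous statement is disproved for a diagonal operator on $\ell_2(\mathbb N)$, and the Schrödinger case is recorded as open. That example exploits the fact that logarithmic means can converge when ordinary means do not. Formula (1) lets us use the same idea for Schrödinger operators.

**Proposition 4.** *Let $d\ge1$, $r_n=2^{n^2}$, $\Omega=\bigcup_{n\ge1}\{r_n\le|x|<2r_n\}$ and $H=-\Delta+1_\Omega$. Then $g(H)w$ is Dixmier measurable for every $g\in C_c(\mathbb R)$, but $H$ has no density of states.*

*Proof.* Put $V=1_\Omega$, fix $s>4$, and let $c_s=(4\pi s)^{-d/2}$. By the Feynman–Kac formula [S1, S3], $e^{-sH}$ has a continuous kernel with diagonal $c_su_s(x)$, where
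$$
u_s(x)=\mathbb E\exp\Big(-\int_0^sV(x+\beta_\tau)\,d\tau\Big).
$$
Here $\beta$ is Brownian motion with generator $\Delta$, started at $0$ and conditioned to return to $0$ at time $s$. Thus $\int e^{-s\lambda}d\nu_R$ is the mean of $c_su_s$ over $B_R$.

If $\operatorname{dist}(x,\partial\Omega)>r$, then
$$
|u_s(x)-e^{-sV(x)}|\le\mathbb P\big(\max_\tau|\beta_\tau|>r\big),
$$
and the right side tends to $0$ as $r\to\infty$. For fixed $r$, the remaining points of $B_R$ have volume $O(R^{d-1}\sqrt{\log R})=o(|B_R|)$. Writing $\theta(R)=|\Omega\cap B_R|/|B_R|$, we conclude that
$$
\int e^{-s\lambda}\,d\nu_R(\lambda)=c_s\big(1-(1-e^{-s})\theta(R)\big)+o(1),\qquad R\to\infty. \tag{11}
$$
Since $\theta(r_n)\to0$ and $\theta(2r_n)\to1-2^{-d}$, the left side has no limit.

On the other hand, the integral of $w$ over each shell of $\Omega$ is at most $bd\log2$, and only $O(\sqrt{\log N})$ shells meet the support of $w_N$. Hence
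$$
\int_{1/N}^1\theta(R(t))\,|B_{R(t)}|\,dt=\int_\Omega w_N\,dx=O(\sqrt{\log N}).
$$
Now (1), (10) and (11) give $\operatorname{Tr}_\omega(e^{-sH}w)=bc_s$ for every $\omega$.

Consider the space of continuous functions $g$ on $[-1,\infty)$ such that $e^{4\lambda}g(\lambda)\to0$ at infinity, with the norm $\|\cdot\|_*$. By (9), (10) and (1), the functionals $g\mapsto\int g\,d\nu_R$ and $g\mapsto\operatorname{Tr}_\omega(g(H)w)$ are uniformly bounded on this space.

The functions $e^{-s\lambda}$, $s>4$, span a dense subspace by the Stone–Weierstrass theorem. So $\operatorname{Tr}_\omega(g(H)w)$ is independent of $\omega$ for all $g\in C_c(\mathbb R)$. The compactly supported functions are also dense. If $\nu_H$ existed, then $\int e^{-5\lambda}d\nu_R$ would therefore converge, contradicting (11). ∎

### 4.2. Manifolds

Hekkelman and McDonald [HM] prove the trace formula for lower bounded, self-adjoint, uniformly elliptic second order operators with smooth coefficients on manifolds of bounded geometry. They assume their Property (D), which forces subexponential volume growth. Our proof does not need $w$ to almost commute with $H$, and for Schrödinger operators it makes Property (D) unnecessary. The following applies to every connected noncompact manifold of bounded geometry, including hyperbolic space.

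**Proposition 5.** *Let $X$ be a complete, connected, noncompact Riemannian manifold with distance $\delta$. Assume that its Ricci curvature is bounded below and that $\inf_x|B(x,1)|>0$. Fix $o\in X$ and put*
$$
v(r)=1+|B(o,r)|,\qquad w(x)=1/v(\delta(o,x)).
$$
*Let $H=-\Delta_X+V$ with $V$ bounded, real and measurable, and let $g\in C_c(\mathbb R)$. Then $g(H)w\in\mathcal L_{1,\infty}$ and (1) holds. If $H$ has a density of states $\nu_H$ along the balls $B(o,R)$, then $\operatorname{Tr}_\omega(g(H)w)=\int g\,d\nu_H$.*

*Proof.* We check the three geometric inputs of Section 3.

*The kernel.* Under a lower Ricci bound, the Li–Yau estimate [LY, §3] bounds the kernel of $e^{\Delta_X}$ by
$$
C\,|B(x,1)|^{-1/2}|B(y,1)|^{-1/2}e^{-\delta(x,y)^2/5}.
$$
The argument for (4) then gives $0\le K(x,y)\le Ce^{-\delta(x,y)^2/5}$. Bishop's volume comparison gives $|B(y,r)|\le Ce^{Cr}$ uniformly in $y$. Hence, for every $L$,
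$$
\sup_y\int_XK(x,y)^2e^{L\delta(x,y)}\,dx<\infty. \tag{12}
$$

*Variation of the weight.* For $r\ge2$, choose a maximal $2$-separated subset of $B(o,r-1)$. The unit balls about its points are disjoint and lie in $B(o,r)$, so it has at most $C|B(o,r)|$ points. The balls of radius $5$ about these points cover $B(o,r+1)$. Thus $v(r+1)\le Cv(r)$, and this is trivial for $r<2$. It follows that $w(y)/w(x)\le Ce^{C\delta(x,y)}$. The same bound holds for $\rho=\min(w^{1/4},N^{3/4}w)$, uniformly in $N$.

*Distribution of the weight.* The function $v$ is strictly increasing and unbounded. It is continuous because metric spheres have measure zero. So for $0<t<1$, the set $\{w>t\}$ is a ball about $o$ of volume $1/t-1$. Consequently
$$
\int_X\rho^2\,dx=\int_1^\infty\min\big(s^{-1/2},N^{3/2}s^{-2}\big)\,ds\le3\sqrt N .
$$

These three facts give $\|K_j\|_2^2\le C\sqrt N$, and (12) gives (9). The rest of Section 3 is unchanged, except that the factor $b(1-t^{2/d})^{d/2}$ in (10) becomes $1-t$. ∎
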